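\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ah}{\mathcal{A}_h}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

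\begin{document}

\title[Sharp accuracy of molecular dynamics]{The sharp accuracy of molecular dynamics on invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every potential, Born--Oppenheimer molecular dynamics near any Diophantine invariant torus
reproduces the position observables of an exact Schr\"odinger eigenfunction with error $\OO(M^{-1})$,
where the mass ratio $M$ ranges outside a set of finite measure. Caustics and Coulomb interactions are allowed,
and nothing is assumed about the quantum solution. The rate is optimal, and the statement fails for some potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation for sharp error estimates of molecular dynamics}

An ab initio molecular dynamics simulation moves the nuclei by Newton's law, in the potential given by an
electron eigenvalue, and reports averages along the computed path. The Schr\"odinger equation that it
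replaces can be solved numerically only for very small molecules. The modeling error must therefore be
found by analysis, in terms of the ratio $M\gg1$ between the nuclear mass and the electron mass.

\smallskip
{\it The quantity to estimate} is
\begin{equation}\label{error}
 \int g(X)\rho_\Phi(X)\,dX-\lim_{T\to\infty}\frac1T\int_0^T g(X_t)\,dt ,
\end{equation}
where $g$ is an observable, $\rho_\Phi$ is the nuclear density of one eigenfunction $\Phi$ of the
nuclei-electron system, and $X_t$ is a molecular dynamics path.
Bayer, Hoel, Plech\'a\v{c}, Szepessy and Tempone \cite[Theorem 5.1]{BHPST} bounded \eqref{error} by
$\OO(M^{-1+\delta})$, for every $\delta>0$, for ergodic motion on a Lagrangian manifold that may have caustics.
Their theorem concerns smooth potentials and is conditional on properties of the unknown quantum solution.
An eikonal equation involving that solution must have a smooth solution, and the paths must hit certain
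sets defined by it in bounded time. A Born--Oppenheimer property must also hold, which they derive from the
assumed convergence of a power series. They ask for conditions on the data in place of these assumptions.

\smallskip
{\it The main obstacle} is the step from approximate solutions, called quasimodes, to eigenfunctions.
With $d$ nuclear degrees of freedom, a fixed energy interval contains on the order of $M^{d/2}$ eigenvalues,
and some of them can be arbitrarily close together. A very accurate quasimode may then be far from every
eigenfunction \cite{Arnold}. We do not try to separate the eigenvalues. We show instead that, for almost every
potential, all states in a narrow energy window have nearly the same observables.

\smallskip
{\it The results} assume that the classical motion is quasi-periodic, with a Diophantine frequency, on a
Lagrangian torus. We prove the following.
\begin{itemize}
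\item[-] For almost every potential, every such torus, and all large $M$ outside a set of finite measure,
an exact eigenfunction is reproduced with error $\OO(M^{-1}+T^{-1})$ by a nearby path of length $T$.
Here $T$ may be as large as any power of $M$, and $T=\infty$ is allowed if the torus satisfies the twist condition.
Caustics and unregularized Coulomb interactions are included (Theorem~\ref{main}).
\item[-] The number of these eigenfunctions is asymptotically at least the number of quantum cells in the phase space volume
of the tori (Theorem~\ref{main}).
\item[-] Without caustics, and below the excited electron levels, an exact WKB solution exists for
{\it every} smooth potential and most $M$. Its density is $\OO(M^{-1})$ accurate in every $C^r$ norm
(Theorem~\ref{wkb}).
\item[-] The rate $M^{-1}$ is optimal. With caustics, ``almost every potential'' cannot be replaced by
``every potential'' (Section~\ref{sec:examples}).
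\end{itemize}
The Diophantine condition is stronger than the ergodicity assumed in \cite{BHPST}, but it involves only the
classical dynamics and holds for almost every frequency. We prove nothing about chaotic paths, and our
constants depend on the number of particles.

\section{The quantum and classical models}\label{sec:models}

The nuclear positions are $X\in\T^d=(\R/2\pi\Z)^d$, where $d=3N$ for $N$ nuclei. The electron states form a Hilbert
space $\hh$ with a complex conjugation. We write $\ip{\cdot}{\cdot}$ for its inner product and $\iip{\cdot}{\cdot}$ for the inner
product of $L^2(\T^d;\hh)$ or $L^2(\T^d)$. The electron operator $\VV(X)$ is of one of two types.
\begin{itemize}
\item[(S)] {\it Smooth interactions.} $\VV(X)=\VV_e+\mathcal B(X)$, where $\VV_e$ is self-adjoint and bounded below with
compact resolvent, and $\mathcal B$ is a smooth function with values in the bounded self-adjoint operators.
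Both operators are real, that is, they commute with the conjugation. This includes regularized Coulomb potentials,
real symmetric matrices, and scalar potentials.
\item[(C)] {\it Coulomb interactions.} $\hh$ consists of the antisymmetric functions in $L^2(\T^{3n})$, and
\[
 \VV(X)=-\tfrac12\Delta_x+\sum_{i<j}v(x^i-x^j)-\sum_{i,k}Z_kv(x^i-X^k)+\sum_{k<l}Z_kZ_lv(X^k-X^l)+V_{\rm ext}(X).
\]
Here $Z_k>0$, and $V_{\rm ext}$ is real and smooth. The function $v$ is real, even and smooth on $\T^3\setminus\{0\}$, and
$v(y)-|y|^{-1}$ is smooth near $0$.
\end{itemize}

To give a meaning to ``almost every potential'', fix real functions $w_1,w_2,\ldots\in C^\infty(\T^d)$ with
\begin{equation}\label{family}
 \sum_k\|w_k\|_{C^r}^{1/2}<\infty\quad\text{for every }r .
\end{equation}
Put $W_s=\sum_ks_kw_k$, where the $s_k$ are independent and uniformly distributed in $[-1,1]$.
The observables are the elements of
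\[
 \GG=\Big\{g=\sum_k\gamma_kw_k:\ (\gamma_k)\in\ell^\infty\Big\},\qquad \|g\|_\GG=\inf\sup_k|\gamma_k| ,
\]
where the infimum is over all representations of $g$. Note that $\|g\|_{C^r}\le C_r\|g\|_\GG$.
For a single smooth observable $g$ one parameter suffices: take $w_1=g$ and $w_k=0$ for $k>1$.
After rescaling, any countable set of smooth observables can be placed in $\GG$.
If the $w_k$ are the real and imaginary parts of $e^{-\log^2(2+|j|)}e^{ij\cdot X}$, $j\in\Z^d$, then $\GG$
contains all real analytic functions and all Gevrey functions.

Fix an integer $m\ge0$. The {\it time-independent Schr\"odinger equation} is
\begin{equation}\label{schrod}
 \HH\Phi=E\Phi,\qquad \HH=\VV(X)-\frac1{2M}\Delta_X+M^{-m}W_s(X).
\end{equation}
Eigenfunctions are normalized, and $\rho_\Phi=\ip{\Phi}{\Phi}$. We write $h=M^{-1/2}$ throughout.
If $m=0$, we regard $W_s$ as a part of $\VV$, so that $\VV$ is a typical potential independent of $M$.
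If $m\ge1$, the classical dynamics is that of the given $\VV$, and only the quantum Hamiltonian is changed,
by a power of $M^{-1}$ that may be as high as we like.

The operator $\HH$ is self-adjoint with compact resolvent. It is bounded below by
$\VV_e-\frac{1}{2M}\Delta_X-C$ in case (S), and, by Hardy's inequality, by $-\frac14\Delta_x-\frac1{2M}\Delta_X-C$ in case (C).
The min-max principle therefore gives, uniformly in $s$ and $M\ge1$,
\begin{equation}\label{count}
 \#\{\text{eigenvalues of $\HH$ in }(-\infty,L]\}\le C_LM^{d/2}.
\end{equation}
Eigenvalues are always counted with multiplicity.

\smallskip
\noindent{\it The gap condition.} On an open set $\Omega\subset\T^d$, which in case (C) contains no nuclear
collisions, $\VV(X)$ has a simple eigenvalue $\lambda_0(X)$ with a real normalized eigenfunction $\Psi(X)$, both
continuous in $X$.
\smallskip

We assume this from now on. The eigenvalue need not be the lowest one, and it may cross other eigenvalues outside $\Omega$.
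{\it Born--Oppenheimer molecular dynamics} is the Hamiltonian system
\begin{equation}\label{md}
 \dot X_t=P_t,\qquad \dot P_t=-\nabla\lambda_0(X_t),\qquad H_\BO(X,P)=\tfrac12|P|^2+\lambda_0(X).
\end{equation}
A {\it Diophantine torus} is a smoothly embedded invariant Lagrangian torus $\Lambda\subset\Omega\times\R^d$ on which the flow is
smoothly conjugate to $\varphi\mapsto\varphi+t\omega$, where for some $\gamma,\tau>0$
\begin{equation}\label{dio}
 |\omega\cdot j|\ge\gamma|j|^{-\tau}\qquad\text{for all } j\in\Z^d\setminus\{0\}.
\end{equation}
Nothing is assumed about the projection of $\Lambda$ to $\Omega$, so it may have caustics of any kind.
By the Lagrangian neighborhood theorem, there is a symplectic embedding $\kappa$ of a neighborhood of
$\T^d\times\{0\}$ that maps $\T^d\times\{0\}$ onto $\Lambda$ and satisfies
\begin{equation}\label{weinstein}
 H_\BO\circ\kappa(\varphi,I)=E_0+\omega\cdot I+\OO(|I|^2).
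\end{equation}
The torus satisfies the {\it twist condition} if the matrix
$\int_{\T^d}\nabla_I^2(H_\BO\circ\kappa)(\varphi,0)\,d\varphi$ is invertible.
Tori with twist fill a set of positive volume near every nondegenerate minimum of $\lambda_0$ whose Taylor
polynomial of degree four is generic \cite{Poschel}.

\smallskip
Several earlier results bear on \eqref{error}. Eigenfunctions at the bottom of a potential well have complete
Born--Oppenheimer expansions \cite{Hagedorn,KMSW}, but they do not describe motion at a fixed energy above
the minimum. The sequel \cite{BHKPSS} to \cite{BHPST} treats matrix potentials with nearly crossing eigenvalues. It assumes a convergence
rate for space-time averages weighted by the Wigner function of the eigenstate.
The rate $\OO(M^{-1})$ is known for the canonical ensemble \cite{KPSS}, where one averages over the spectrum.

Quasimodes on invariant tori go back to Colin de Verdi\`ere, Lazutkin and Popov \cite{CdV,Lazutkin,Popov}.
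The closest results on true eigenfunctions that we know concern scalar operators near integrable ones.
Asch and Knauf \cite{AK} study periodic potentials at high energy $E$, where the tori have no caustics. They show by counting
that, on average over the quasimomentum, a proportion $1-\OO(E^{-1/2})$ of the Bloch eigenfunctions are close to
quasimodes. Gomes and Hassell \cite{GH} show for $d=2$ that, for almost every member of a one-parameter family
and almost every torus, some sequence of eigenfunctions has positive limiting mass on the torus.
A version in higher dimensions is given in \cite{YL}. Positive mass does not imply that \eqref{error} tends to zero.

The idea of controlling eigenfunctions through the motion of eigenvalues with a parameter comes from
\cite{AK,Hassell,GH}. Sections~\ref{sec:quasi} and \ref{sec:obs} adapt known constructions, with attention to
the term of order $M^{-1/2}$. The theorems are stated in Section~\ref{sec:main}. The new steps are
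Lemma~\ref{cluster}, which needs no information about the dynamics away from the torus, and the isolation
of the WKB eigenvalue in Section~\ref{sec:isolation}.

\section{Time-independent Schr\"odinger quasimodes including caustics}\label{sec:quasi}

In this section and the next we fix $s$, a Diophantine torus $\Lambda$ and an integer $\nu\ge6$. Constants may depend
on these data, and $h$ is small.

\subsection{Elimination of the electrons}
In case (C) the function $\Psi$ is not smooth in $X$. The next lemma provides the regularity that we need.
Its proof uses Hunziker's change of electron coordinates \cite{Hunziker}.

\begin{lemma}\label{spaces}
There are $C^\infty(\Omega)$-modules $\EE^2\subset\EE^0$ of functions $\Omega\to\hh$ such that
\begin{itemize}
\item[(a)] $\lambda_0\in C^\infty(\Omega)$, $\Psi\in\EE^2$, and $\ip{f_1}{f_2}\in C^\infty(\Omega)$ for $f_1,f_2\in\EE^0$;
\item[(b)] $\VV$, $\partial_{X_j}$ and $\Delta_X$ map $\EE^2$ into $\EE^0$, and the compactly supported elements of $\EE^2$
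belong to the domain of $\HH$;
\item[(c)] the reduced resolvent $\mathcal R=(\VV-\lambda_0)^{-1}(1-\Psi\ip{\Psi}{\cdot})$ maps $\EE^0$ into $\EE^2$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (S), let $\EE^0$ and $\EE^2$ be the smooth functions with values in $\hh$ and in the domain of $\VV_e$, respectively.
The eigenprojection and $\mathcal R$ are contour integrals of the resolvent, which is smooth in $X$.
The continuous real unit vector $\Psi$ spans the range of a smooth real projection, so it is smooth.

In case (C), choose for each $Y\in\Omega$ a smooth cut-off function $\chi$ with $\chi(0)=1$ and with support so small that
\[
 F_X(y)=y+\sum_k(X^k-Y^k)\chi(y-Y^k)
\]
satisfies $F_X(Y^k)=X^k$. For $X$ near $Y$ this is a diffeomorphism of $\T^3$, and
\[
 (T_Xf)(x)=f\big(F_X(x^1),\ldots,F_X(x^n)\big)\prod_i\big(\det F_X'(x^i)\big)^{1/2}
\]
defines a real unitary operator on $\hh$. For $j=0,1,2$, let $\EE^j$ consist of those $f$ for which
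$X\mapsto T_Xf(X)\in H^j(\T^{3n})$ is smooth on each of these neighborhoods.

The kinetic part of $T_X\VV(X)T_X^{-1}$ has smooth coefficients. Its singular terms are multiples of
$v(F_X(y)-F_X(y'))$, with $y=x^i$ and with $y'=x^j$ or $y'=Y^k$. The map $F_X$ is bi-Lipschitz, and it is affine in
$X$ with Lipschitz coefficients. Hence
\[
 \big|\partial_X^\alpha\, v(F_X(y)-F_X(y'))\big|\le C_\alpha\operatorname{dist}(y,y')^{-1}.
\]
By Hardy's inequality, $T_X\VV(X)T_X^{-1}$ is a smooth family of operators $H^2\to L^2$, and so its resolvent
is a smooth family $L^2\to H^2$. As in case (S), this gives (a), (c) and the assertion about $\VV$.
Finally, $T_X\partial_{X_l}T_X^{-1}-\partial_{X_l}$ is a first order differential operator in $x$ with smooth
coefficients. Thus $\partial_{X_l}$ maps $\EE^2$ to $\EE^1$ and $\EE^1$ to $\EE^0$, and the elements of $\EE^2$ are locally in
$H^2$ as functions of $(x,X)$.
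\end{proof}

Let $D=-i\nabla$. We consider operators $\sum_{k,\alpha}h^kc_{k\alpha}(X)(hD)^\alpha$ acting on $C_c^\infty(\Omega)$,
where the sum is finite and the coefficients are smooth scalars or elements of $\EE^0$. In the next lemma, $\OO(h^k)$ denotes $h^k$ times such an
operator. Reductions of this kind are well known, see \cite{EW,MS}.

\begin{lemma}\label{reduction}
There are an operator $\JJ=\Psi+\OO(h)$ with coefficients in $\EE^2$ and a symmetric scalar operator
$\PP=-\frac{h^2}2\Delta+\lambda_0+\OO(h^2)$ such that, for every smooth $g(X)$,
\begin{equation}\label{intertwine}
 \HH\JJ=\JJ\PP+\OO(h^\nu),\qquad \JJ^*\JJ=1+\OO(h^\nu),\qquad \JJ^*g\JJ=g+\OO(h^2).
\end{equation}
\end{lemma}

\begin{proof}
We first solve $\HH\JJ=\JJ\PP$ in formal power series $\JJ=\sum h^k\JJ_k$ and $\PP=\sum h^k\PP_k$, starting from
$\JJ_0=\Psi$ and $\PP_0=\frac12(hD)^2+\lambda_0$. Suppose that the terms of order less than $k$ leave the residual
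$\HH\JJ-\JJ\PP=h^k\sum_\alpha r_\alpha(hD)^\alpha+\OO(h^{k+1})$, with $r_\alpha\in\EE^0$. The terms of order $k$ add
$h^k((\VV-\lambda_0)\JJ_k-\Psi\PP_k)+\OO(h^{k+1})$ to it. The residual of order $k$ is therefore removed by
\[
 \PP_k=\sum_\alpha\ip{\Psi}{r_\alpha}(hD)^\alpha,\qquad \JJ_k=-\sum_\alpha(\mathcal Rr_\alpha)(hD)^\alpha .
\]
For $k=1$ the residual is $-ih\nabla\Psi\cdot hD+\OO(h^2)$. Since $\Psi$ is real and normalized, $\ip{\Psi}{\nabla\Psi}=0$, and hence $\PP_1=0$.
The coefficients of $\JJ_1$ are orthogonal to $\Psi$, so $\JJ_0^*g\JJ_1=0$ and $\JJ_1^*g\JJ_0=0$.
This gives $\JJ^*g\JJ=g+\OO(h^2)$, and in particular $G:=\JJ^*\JJ=1+\OO(h^2)$.

The series $G$ and $G\PP=\JJ^*\HH\JJ$ are symmetric. Define $G^{\pm1/2}$ by the binomial series, and replace $\JJ$ by $\JJ G^{-1/2}$
and $\PP$ by $G^{-1/2}(G\PP)G^{-1/2}$. The terms of order zero and one are unchanged and $\HH\JJ=\JJ\PP$ still
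holds, while now $\JJ^*\JJ=1$ and $\PP$ is symmetric. Truncate both series at order $\nu$ and take the symmetric part of
the truncated $\PP$.
\end{proof}

\subsection{The classical normal form}
A bar denotes the mean value over $\varphi\in\T^d$. By \eqref{dio} and Fourier series, $\omega\cdot\nabla_\varphi$ is
invertible on smooth functions of mean zero, with a loss of finitely many derivatives.
We compose $\kappa$ successively with time-one flows of Hamiltonians that are homogeneous in $I$ of degree $2,\ldots,\nu$, chosen
to remove the $\varphi$-dependence of the corresponding Taylor terms in \eqref{weinstein}. This gives the Birkhoff normal form
\begin{equation}\label{bnf}
 H_\BO\circ\kappa=K(I)+R(\varphi,I),\qquad R=\OO(|I|^{\nu+1}).
\end{equation}
Here $K$ is a polynomial, $\nabla K(0)=\omega$, and $\nabla^2K(0)$ is invertible if the twist condition holds.
For each real smooth $a(\varphi,I)$ there is a real smooth $f$ with
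\begin{equation}\label{cohom}
 \nabla K(I)\cdot\nabla_\varphi f=a-\bar a+\OO(|I|^\nu).
\end{equation}
Indeed, the Taylor coefficients of $f$ in $I$ are found successively by inverting $\omega\cdot\nabla_\varphi$ on functions of
mean zero. The $C^1$ norm of $f$ and the remainder are controlled by finitely many derivatives of $a$.

\subsection{The quantum normal form}
We use the semiclassical calculus of \cite{Zworski}, and $\Op$ denotes the Weyl quantization. For $\sigma\in\R^d$,
let $L^2_\sigma$ be the space of Floquet periodic functions with the orthonormal basis
$e_I=(2\pi)^{-d/2}e^{iI\cdot\varphi/h}$, $I\in\sigma+h\Z^d$. If $\hat b(j,I)$ are the Fourier coefficients of a symbol $b(\cdot,I)$, then
\begin{equation}\label{weyl}
 \Op(b)e_I=\sum_{j\in\Z^d}\hat b(j,I+hj/2)\,e_{I+hj}.
\end{equation}

The following lemma is the improved Egorov theorem of Hitrik and Sj\"ostrand \cite[Theorem 2.4]{HS}.
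They state it for analytic $\kappa$, so we include the argument for smooth $\kappa$.

\begin{lemma}\label{egorov}
There are $\sigma=\sigma(h)$ and a Fourier integral operator $U:L^2_\sigma\to C_c^\infty(\Omega)$, associated with $\kappa$ and
compactly microlocalized, with the following properties. Microlocally near $\T^d\times\{0\}$ and $\Lambda$, and modulo $\OO(h^\infty)$,
we have $U^*U=1$, $UU^*=1$ and
\begin{equation}\label{eg}
 \Op(a)U=U\Op(b),\qquad b\sim a_0\circ\kappa+h^2b_2+h^3b_3+\cdots,
\end{equation}
for every symbol $a\sim a_0+h^2a_2+h^3a_3+\cdots$.
\end{lemma}

\begin{proof}
Cover $\T^d\times\{0\}$ by finitely many small open sets $O_k$ whose nonempty intersections are contractible. On each of them, $\kappa$ is the
time-one map of a real time-dependent Hamiltonian, and the propagator $U_k$ of its Weyl quantization is a unitary
Fourier integral operator \cite[Chapter 11]{Zworski}. The Weyl symbol of a commutator has no term of order $h^2$, so
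$U_k$ satisfies \eqref{eg} on $O_k$.

On $O_k\cap O_l$ the operator $U_k^*U_l$ is associated with the identity. It therefore equals $e^{i\alpha_{kl}/h}\Op(c)$, with a real constant $\alpha_{kl}$ and
$c\sim c_0+hc_1+\cdots$, $|c_0|=1$. Conjugation by this operator changes every symbol by only $\OO(h^2)$. Thus $c_0$ has zero
Poisson bracket with every function and is a constant $e^{i\beta_{kl}}$. The numbers $e^{i(\alpha_{kl}/h+\beta_{kl})}$ satisfy
the cocycle condition up to $\OO(h)$ for all small $h$, and hence exactly. They define a flat Hermitian line bundle on $\T^d$,
whose sections form a space $L^2_\sigma$. Gluing the $U_k$ by a microlocal partition of unity gives an operator $\tilde U$ on this space,
which on $O_k$ has the form $U_k(1+h\Op(r_k))$. So does the microlocally unitary operator $U=\tilde U(\tilde U^*\tilde U)^{-1/2}$.
Conjugation by $1+h\Op(r_k)$ changes symbols by $\OO(h^2)$, so \eqref{eg} is preserved.
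\end{proof}

We may take all the functions $Uv$ to be supported in one compact subset of $\Omega$. Each operator $(hD)^\alpha U$ is bounded uniformly in $h$,
so the remainders in Lemma~\ref{reduction} have the indicated size in operator norm after composition with $U$. Let
\[
 \mathcal I_h=\{I\in\sigma+h\Z^d:\ |I|\le h^{1/3}\}.
\]
This set has $\OO(M^{d/3})$ points, and at least one of them satisfies $|I|\le\sqrt d\,h$.

\begin{lemma}\label{quasi}
The operator $U$ can be chosen so that the functions $u_I=\JJ Ue_I$ satisfy
\[
 \|u_I\|=1+\OO(h^\nu),\qquad \|(\HH-E_I)u_I\|=\OO(h^{\nu/3}),\qquad E_I=K(I)+\OO(h^2),
\]
with real numbers $E_I$, uniformly for $I\in\mathcal I_h$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{reduction} and \ref{egorov}, $\PP U=U\Op(b)$ microlocally, where $b\sim K+R+\sum_{k\ge2}h^kb_k$.
The $b_k$ are real because $\PP$ is symmetric. For $k=2,\ldots,\nu$ in turn, solve \eqref{cohom} with $a=b_k$, cut $f$ off away from
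$I=0$, and replace $U$ by $U\exp(-ih^{k-1}\Op(f))$. This changes every transformed symbol by $\OO(h^k)$, so
\eqref{eg} remains true. In $b$ it leaves the terms of order less than $k$ unchanged and replaces $b_k$ by
\[
 b_k-\nabla_I(K+R)\cdot\nabla_\varphi f+\nabla_\varphi R\cdot\nabla_If=\bar b_k+\OO(|I|^\nu).
\]
At the end, $b=E_I+r$ near $I=0$, where $E_I=K(I)+\sum_{k=2}^\nu h^k\bar b_k(I)$ and all $\varphi$-derivatives of $r$ are
$\OO(|I|^\nu+h^\nu)$. Formula \eqref{weyl} gives $\|(\Op(b)-E_I)e_I\|\le C(|I|+h)^\nu$. Now apply \eqref{intertwine}.
\end{proof}

To count eigenfunctions we need to know that the $u_I$ span the states concentrated at $\Lambda$. Let $0\le\chi\le1$ be smooth,
supported in the unit ball and equal to one near $0$. For $z=(Y,P)$ put
\[
 \psi_z(X)=(\pi h)^{-d/4}\chi(X-Y)\,e^{iP\cdot(X-Y)/h-|X-Y|^2/(2h)} .
\]

\begin{lemma}\label{complete}
If $z\in\Lambda$, then $\psi_z\Psi=\sum_{I\in\mathcal I_h}c_Iu_I+\OO(h^{1/6})$ in norm, with $\sum|c_I|^2\le C$.
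\end{lemma}

\begin{proof}
The function $v=U^*\psi_z=\sum_Ic_Ie_I$ is microlocalized at $\kappa^{-1}(z)$, and $Uv=\psi_z+\OO(h^\infty)$.
Let $a_j$ be a compactly supported symbol equal to $I_j\circ\kappa^{-1}$ near $\Lambda$. Since $a_j(z)=0$, we have
$\|\Op(a_j)\psi_z\|=\OO(h^{1/2})$. By \eqref{eg}, $\sum_I|I|^2|c_I|^2=\|hDv\|^2=\OO(h)$.
The terms with $|I|>h^{1/3}$ therefore have total norm $\OO(h^{1/6})$. Finally, $\|\JJ U-\Psi U\|=\OO(h)$.
\end{proof}

\section{Computation of quasimode and path observables}\label{sec:obs}

For a smooth observable $g$, let $\bar g(I)$ be the mean value of $g\circ\kappa(\cdot,I)$.
Combining \eqref{intertwine}, \eqref{eg} and \eqref{weyl}, we obtain, for some $r$ and all $I\in\mathcal I_h$,
\begin{equation}\label{qobs}
 \big|\iip{u_I}{gu_I}-\bar g(I)\big|\le C\|g\|_{C^r}h^2 .
\end{equation}
The same number $\bar g(I)$ is found by molecular dynamics. Write $(X_t,P_t)=\kappa(\varphi_t,I_t)$ for a path near $\Lambda$.

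\begin{lemma}\label{average}
Let $|I|\le h^{1/3}$. If a path satisfies
\begin{equation}\label{stay}
 |I_t-I|\le C_0h^2\qquad\text{for }0\le t\le T,
\end{equation}
then $\big|T^{-1}\int_0^Tg(X_t)\,dt-\bar g(I)\big|\le C\|g\|_{C^r}(h^2+T^{-1})$.
\end{lemma}

\begin{proof}
Solve \eqref{cohom} with $a=g\circ\kappa$. By \eqref{bnf},
$\frac d{dt}f(\varphi_t,I_t)=g(X_t)-\bar g(I_t)+\OO(|I_t|^\nu)$. Since $\nu\ge6$, the right hand side is
$g(X_t)-\bar g(I)+\OO(h^2)$. Integrate over $[0,T]$ and use that $f$ is bounded.
\end{proof}

For infinite times we use the following form of the KAM theorem \cite{Poschel}. There is an integer $\ell=\ell(d)$ with this property.
Let $K$ be real analytic with $\nabla^2K(0)$ invertible, and let $B$ be a sufficiently small ball centered at $0$. Then there are
$c,C>0$ such that, if $0<\gamma\le c$, if $\tilde R$ is smooth with $\|\tilde R\|_{C^\ell(\T^d\times B)}\le c\gamma^2$, and if
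$I'\in\frac12B$ is such that $\nabla K(I')$ satisfies \eqref{dio} with $\tau=d$, then $K+\tilde R$ has an invariant torus with
quasi-periodic flow in the set $\{|I-I'|\le C\gamma\}$.

\begin{lemma}\label{paths}
The following statements hold uniformly for $|I|\le h^{1/3}$.
\begin{itemize}
\item[(a)] If $\nu\ge6(A+1)$ and $E=K(I)+\OO(h^2)$, then some path of energy $E$ satisfies \eqref{stay} with $T=M^A$.
\item[(b)] If the twist condition holds and $\nu\ge\ell+12d+6$, then some quasi-periodic path, of energy
$K(I)+\OO(h^2)$, satisfies \eqref{stay} for all $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\nabla_I(K+R)=\omega+o(1)$ with $\omega\ne0$, and $R=\OO(h^2)$, for $|I|\le 2h^{1/3}$. Hence there is an initial point of energy $E$ with $I_0-I=\OO(h^2)$.
As long as $|I_t|\le2h^{1/3}$, we have $|\dot I_t|=|\nabla_\varphi R|\le CM^{-\nu/6}\le CM^{-A-1}$, and (a) follows.

(b) For $d=1$ every nearby path is periodic, and conservation of energy proves the claim. Let $d\ge2$ and $\gamma=h^{2d+1}$.
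The points $I'\in\frac12B$ at which $\nabla K(I')$ violates \eqref{dio} with $\tau=d$ form a set of measure $\OO(\gamma)$. This is smaller than
the volume of a ball of radius $h^2$, so there is an admissible $I'$ with $|I'-I|\le h^2$.
Let $\tilde R(\varphi,I)=\chi_1(h^{-1/3}I)R(\varphi,I)$, where $\chi_1\in C_c^\infty$ equals one on the ball of radius two. Then
$\|\tilde R\|_{C^\ell}\le Ch^{(\nu+1-\ell)/3}=o(\gamma^2)$. The torus given by the KAM theorem lies in the region where $\tilde R=R$,
and any path on it will do.
\end{proof}

\section{Molecular dynamics approximation of eigenstate observables}\label{sec:main}

\subsection{The error for almost every potential}
Let $\Phi$ be an eigenfunction of \eqref{schrod} with eigenvalue $E$. We say that a path of \eqref{md}
{\it reproduces $\Phi$ with constant $C$ up to time $T_*$} if its energy differs from $E$ by at most $C/M$ and
\begin{equation}\label{reproduce}
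 \Big|\int_{\T^d}g\rho_\Phi\,dX-\frac1T\int_0^Tg(X_t)\,dt\Big|\le C\|g\|_\GG\Big(\frac1M+\frac1T\Big)
 \qquad\text{for all }g\in\GG,\ 0<T<T_* .
\end{equation}

\begin{theorem}\label{main}
Let $\VV$ be of type {\rm(S)} or {\rm(C)} and satisfy the gap condition. Fix $m\ge0$ and a family \eqref{family}.
For almost every $s$ there is a set $\MM\subset[1,\infty)$, of finite Lebesgue measure and containing no integer,
such that the following holds for every $A>0$.
\begin{itemize}
\item[(i)] For every Diophantine torus $\Lambda$ there is a constant $C$ such that, for all sufficiently large $M\notin\MM$,
some eigenfunction of $\HH$ is reproduced with constant $C$ up to time $M^A$. The path starts within
$CM^{-1/2}$ of $\Lambda$, and its energy equals the eigenvalue.
\item[(ii)] If $\Lambda$ also satisfies the twist condition, then, for all sufficiently large $M\notin\MM$, some eigenfunction $\Phi$
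is reproduced with constant $C$ up to time $\infty$ by a quasi-periodic path within $CM^{-1/2}$ of $\Lambda$. In particular,
\[
 \Big|\int_{\T^d}g\rho_\Phi\,dX-\lim_{T\to\infty}\frac1T\int_0^Tg(X_t)\,dt\Big|\le \frac{C\|g\|_\GG}{M}\qquad\text{for all }g\in\GG .
\]
\item[(iii)] Let $\mathcal K$ be the union of the Diophantine tori with energy in a bounded interval $(a,b)$. Let $\mathcal N(M,C)$ be the total dimension
of those eigenspaces, with eigenvalue in $(a,b)$, in which every eigenfunction is reproduced by some path with constant $C$
up to time $M^A$. Then, with $\operatorname{vol}$ denoting outer Lebesgue measure,
\[
 \lim_{C\to\infty}\ \liminf_{M\to\infty,\ M\notin\MM}\ (2\pi)^dM^{-d/2}\mathcal N(M,C)\ge\operatorname{vol}\mathcal K .
\]
The same holds with $\infty$ in place of $M^A$ if $\mathcal K$ is the union of the tori that satisfy the twist condition.
\end{itemize}
\end{theorem}

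The proof is given in Section~\ref{sec:analysis}. By \eqref{count}, part (iii) concerns a positive proportion of the
spectrum whenever the tori have positive volume. For position observables, it gives the lower bound predicted by Percival's
picture of a regular spectrum \cite{Percival}.

\begin{remark}
The path is moved by $\OO(M^{-1/2})$ in order to meet the quantization condition $I\in\sigma+h\Z^d$. If $\Lambda$ itself
meets it, in the sense that $\mathcal I_h$ contains a point $I=\OO(M^{-1})$, then the paths on $\Lambda$ satisfy \eqref{stay}
for all $T$. The proof then gives the estimate in (ii) without the twist condition.
\end{remark}

\begin{remark}
For a scalar potential, that is, without electrons, the proof does not use that $w_k$ and $g$ are multiplication operators. They may be Weyl
quantizations of real symbols that satisfy \eqref{family} and are supported in a fixed compact set. If these symbols span a dense subspace of the continuous functions supported in
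a neighborhood of $\Lambda$, then the Wigner measures of the eigenfunctions in (i) converge to the invariant probability
measure of $\Lambda$. For such families one thus obtains full mass on the torus in every dimension, where
\cite{GH} obtains positive mass for one-parameter families.
\end{remark}

\subsection{The error for every potential when there are no caustics}
Let $\VV$ be of type (S), let $W_s=0$, and let the gap condition hold with $\Omega=\T^d$. Suppose that a Diophantine torus of energy $E_0$ is the graph
of $\nabla\theta$, where $\theta(X)-p\cdot X$ is smooth and periodic for some $p\in\R^d$. Then
$\frac12|\nabla\theta|^2+\lambda_0=E_0$, and the flow of $\nabla\theta$ has a smooth positive invariant probability density $\rho_\BO$.
Every path on the torus has the time averages $\int g\rho_\BO\,dX$.

By a {\it WKB family} we mean a family of exact solutions
\[
 \Phi=\phi\,e^{iM^{1/2}\theta},\qquad \HH\Phi=E\Phi\ \text{ for }X\in\R^d,\qquad E=E_0+\OO(M^{-1}),
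\]
indexed by an unbounded set of masses, in which $\phi$ is periodic, normalized and bounded in every $C^r(\T^d;\hh)$. Thus $\Phi$ satisfies
the Bloch boundary condition dictated by $\theta$, and $\rho_\Phi$ is periodic. Solutions of this form are those considered in
\cite{BHPST} in the absence of caustics.

\begin{theorem}\label{wkb}
In this setting the following holds.
\begin{itemize}
\item[(a)] Every WKB family satisfies $\|\rho_\Phi-\rho_\BO\|_{C^r}\le C_rM^{-1}$ for every $r$.
\item[(b)] If for all $X$ the eigenvalues of $\VV(X)$ other than $\lambda_0(X)$ exceed $E_0$, then there is a WKB family
indexed by all $M\ge1$ outside a set of finite Lebesgue measure.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:wkb}. No twist condition is needed, and the torus is not moved.

\section{Analysis of the approximation}\label{sec:analysis}

The idea can be seen with two nearly equal eigenvalues. Suppose that $g$ is not close to a multiple of the identity on the span
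of their eigenfunctions. Then adding $tg$ to the potential separates the eigenvalues, so this situation lasts only for a short interval of $t$.
It cannot recur too often, because each recurrence bends the eigenvalue curves, and concavity bounds their total bending.

We express this by an elementary inequality. If $f$ is Lipschitz on a compact interval and $f'$ has finite total variation $\Var f'$, then
\begin{equation}\label{bv}
 \int_{\{|f|\le\epsilon\}}(f')^2\,dt\le\epsilon\,\big(2\sup|f'|+\Var f'\big).
\end{equation}
Indeed, the left hand side equals $\int f'\tilde f'\,dt$, where $\tilde f=\max(-\epsilon,\min(f,\epsilon))$, and we integrate by parts.

\subsection{Observables in a narrow energy window}
Fix $L\in\R$ and $\epsilon>0$. Let $H$ be self-adjoint and bounded below with compact resolvent, and let $B$ be bounded and self-adjoint. Define
\[
 \osc(H,B)=\sup\big|\iip{v}{Bv}-\iip{w}{Bw}\big| .
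\]
The supremum is over all closed intervals in $(-\infty,L]$ of length at most $\epsilon$ and all unit vectors $v,w$ in the spectral
subspace of $H$ for that interval. We set it to zero if there are no such vectors. As a function of $B$ it is a seminorm, bounded by $2\|B\|$.

\begin{lemma}\label{cluster}
If $H+tB$ has at most $\bar n$ eigenvalues in $(-\infty,L]$ for every $t\in[-b,b]$, then
\[
 \int_{-b}^b\osc(H+tB,B)^2\,dt\le32\,\bar n^3\epsilon\,\|B\| .
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $\|B\|=1$. Let $E_1(t)\le E_2(t)\le\cdots$ be the eigenvalues and let $S_j=E_1+\cdots+E_j$.
The sum $S_j(t)$ is the minimum of $\sum_{l\le j}\iip{v_l}{(H+tB)v_l}$ over orthonormal systems. It is therefore concave, with
$|S_j'|\le j$ and $\Var S_j'\le2j$.

By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, the eigenvalues can be arranged in real analytic branches, with an analytic
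orthonormal basis of eigenvectors. Each branch has slope at most one, so only finitely many branches are ever among the lowest $\bar n$.
Two branches either coincide or meet at finitely many points of $[-b,b]$. Outside a finite set of $t$, the functions $E_1,\ldots,E_{\bar n}$
thus agree locally with analytic branches. Let $\Phi_k$ be the analytic eigenvectors, ordered by their eigenvalues, and let $B_{kj}=\iip{\Phi_k}{B\Phi_j}$.
Differentiating the eigenvalue equation gives
\[
 E_j'=B_{jj},\qquad (E_j-E_k)\iip{\Phi_k}{\Phi_j'}=B_{kj}\quad(k\ne j).
\]
In particular, $B_{kj}=0$ if $k\neq j$ and $E_k=E_j$. Omitting these terms, we obtain
$E_j''=2\sum_{k\ne j}|B_{kj}|^2/(E_j-E_k)$. In $S_j''$ the terms with both indices at most $j$ cancel, and hence
\[
 -S_j''=2\sum_{l\le j<k}\frac{|B_{kl}|^2}{E_k-E_l}\ \ge\ \frac2\epsilon\sum_{k>j,\ E_k-E_j\le\epsilon}|B_{kj}|^2 .
\]
Let $\sum'$ denote the sum over the pairs $j<k\le\bar n$ with $E_k-E_j\le\epsilon$. Since $\int|S_j''|\,dt\le\Var S_j'\le2j$, we get
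\begin{equation}\label{offdiag}
 \int_{-b}^b{\sum}'|B_{kj}|^2\,dt\le\bar n^2\epsilon .
\end{equation}
For the diagonal elements, apply \eqref{bv} to $f=E_k-E_j=S_k-S_{k-1}-S_j+S_{j-1}$. Here $|f'|\le2$ and $\Var f'\le8\bar n$.
There are at most $\bar n^2/2$ pairs, so
\begin{equation}\label{diag}
 \int_{-b}^b{\sum}'(B_{kk}-B_{jj})^2\,dt\le6\bar n^3\epsilon .
\end{equation}

Let $\Pi$ be the spectral projection of an interval in the definition of $\osc$, and let $j$ be the smallest index of an eigenvalue in it.
Every unit vector $v$ in the range of $\Pi$ satisfies $|\iip{v}{Bv}-B_{jj}|\le\|\Pi B\Pi-B_{jj}\Pi\|$. Bounding this norm by the
Hilbert--Schmidt norm gives
\[
 \osc(H+tB,B)^2\le4\,{\sum}'\big(2|B_{kj}|^2+(B_{kk}-B_{jj})^2\big).
\]
The lemma now follows from \eqref{offdiag} and \eqref{diag}.
\end{proof}

From now on we take $\epsilon=\epsilon_M=M^{-2d-m-4}$, and we write $\osc_L$ to indicate the energy bound.

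\begin{lemma}\label{generic}
For almost every $s$ there is a set $\MM\subset[1,\infty)$, of finite measure and containing no integer, such that
for every $L$ and all sufficiently large $M\notin\MM$
\begin{equation}\label{flat}
 \osc_L(\HH,g)\le M^{-1}\|g\|_\GG\qquad\text{for all }g\in\GG .
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be a positive integer and put $\Xi_L(M,s)=\sum_k\osc_L(\HH,w_k)$. Since $\osc_L(\HH,\cdot)$ is a continuous seminorm,
$\osc_L(\HH,g)\le \Xi_L\|g\|_\GG$. The resolvent of $\HH$ is compact and norm continuous in $(M,s)$. Each term of $\Xi_L$ is therefore upper semicontinuous,
and $\Xi_L$ is measurable.

Fix all parameters except $s_k$, and apply Lemma~\ref{cluster} with $B=w_k$ and $t=M^{-m}s_k$. By \eqref{count},
\[
 \mathbb E\big[\osc_L(\HH,w_k)^2\big]\le C_LM^{3d/2+m}\epsilon_M\|w_k\|_{C^0}\le C_LM^{-4}\|w_k\|_{C^0}.
\]
Minkowski's inequality and \eqref{family} give $\mathbb E[\Xi_L^2]\le C_LM^{-4}$, and hence
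\[
 \mathbb P\big(\Xi_L(M,\cdot)>M^{-1}\big)\le C_LM^{-2}\qquad\text{for every }M\ge1 .
\]
By Fubini's theorem and the Borel--Cantelli lemma, for almost every $s$ each of the sets $\MM_L=\{M:\Xi_L(M,s)>M^{-1}\}$
has finite measure and contains only finitely many integers. Choose $M_L$ so that $\MM_L\cap[M_L,\infty)$ has measure at most $2^{-L}$
and contains no integer, and let $\MM$ be the union of these sets.
\end{proof}

Lemma~\ref{generic} does not involve the classical dynamics. This is why one exceptional set serves for all tori.

\subsection{Proof of Theorem~\ref{main}}
Fix $s$ and $\MM$ as in Lemma~\ref{generic}, a Diophantine torus $\Lambda$, and $L>E_0+1$. Choose $\nu\ge6(3d+m+4)$ so large that
Lemma~\ref{paths} applies. Let $M\notin\MM$ be large, let $I\in\mathcal I_h$, and let $\Pi_I$ be the spectral projection of $\HH$ for
$[E_I-\epsilon_M/2,E_I+\epsilon_M/2]$. By Lemma~\ref{quasi} and the spectral theorem,
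\begin{equation}\label{project}
 \|(1-\Pi_I)u_I\|\le C\epsilon_M^{-1}M^{-\nu/6}\le CM^{-d}.
\end{equation}
Hence $\Pi_I\neq0$, and the unit vector $v=\Pi_Iu_I/\|\Pi_Iu_I\|$ satisfies $\|v-u_I\|\le CM^{-1}$.
Let $\Phi$ be {\it any} eigenfunction in the range of $\Pi_I$. Its eigenvalue is $K(I)+\OO(M^{-1})$. By \eqref{flat} and \eqref{qobs},
\[
 \Big|\int g\rho_\Phi\,dX-\bar g(I)\Big|\le\osc_L(\HH,g)+\big|\iip{v}{gv}-\bar g(I)\big|\le CM^{-1}\|g\|_\GG .
\]
Lemmas~\ref{average} and \ref{paths} now provide a path that reproduces $\Phi$ up to time $M^A$, or up to time $\infty$ under the twist
condition. The constant $C_\Lambda$ obtained in this way does not depend on $M$, $I$ or $\Phi$. Choosing $I$ with $|I|\le\sqrt d\,h$ proves (i) and (ii).

For (iii), fix $C$ and let $\Pi$ be the projection onto the eigenspaces counted by $\mathcal N(M,C)$. Let $\mathcal K_C$ be the union of those tori in $\mathcal K$ for
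which $C_\Lambda\le C$. Let $z$ be a point of such a torus. For large $M\notin\MM$ we have just shown that $\Pi\ge\Pi_I$ for all $I\in\mathcal I_h$.
Lemma~\ref{complete}, the bound \eqref{project} and the Cauchy--Schwarz inequality give
\[
 \|(1-\Pi)(\psi_z\Psi)\|=\OO\big(h^{1/6}+M^{d/6}M^{-d}\big).
\]
Thus $\|\Pi(\psi_z\Psi)\|\to1$ for every $z\in\mathcal K_C$.

On the other hand, Plancherel's theorem in $P$, followed by integration in $Y$, gives
$\int|\iip{\psi_z}{f}|^2dz\le(2\pi h)^d\|f\|^2$ for $f\in L^2(\T^d)$. Extend $\Psi$ by zero outside $\Omega$, take $f=\ip{\Psi}{\Phi_j}$, and sum over an
orthonormal basis $\Phi_j$ of the range of $\Pi$. This gives
\[
 \int_{\T^d\times\R^d}\|\Pi(\psi_z\Psi)\|^2\,dz\le(2\pi h)^d\mathcal N(M,C).
\]
By Fatou's lemma, the lower limit of the right hand side is at least $\operatorname{vol}\mathcal K_C$. The sets $\mathcal K_C$ increase to $\mathcal K$,
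and outer Lebesgue measure is continuous along increasing sequences. This proves (iii). \qed

\section{Exact WKB states without caustics}\label{sec:wkb}

We prove Theorem~\ref{wkb}. The function $\phi e^{i\theta/h}$ solves the Schr\"odinger equation precisely when $\phi$ is an
eigenfunction, with eigenvalue $E-E_0$, of the operator
\begin{equation}\label{Ah}
 \Ah=\tfrac12(hD+\nabla\theta)^2+\VV-E_0=\QQ+h\LL-\tfrac{h^2}2\Delta
\end{equation}
on $L^2(\T^d;\hh)$. Here $\QQ=\VV-\lambda_0$, and $\LL=-i(\nabla\theta\cdot\nabla+\frac12\Delta\theta)$ is symmetric.

Put $\alpha_0=\rho_\BO^{1/2}$. Since $\operatorname{div}(\rho_\BO\nabla\theta)=0$, we have $\LL(\alpha_0f)=-i\alpha_0\nabla\theta\cdot\nabla f$.
The vector field $\nabla\theta$ is conjugate to the constant field $\omega$. Hence $\LL\alpha_0=0$, and by \eqref{dio} the operator $\LL$ has a continuous inverse on
the space of scalar $C^\infty$ functions orthogonal to $\alpha_0$. For scalar $\alpha$ we have
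$\ip{\Psi}{\LL(\alpha\Psi)}=\LL\alpha$, because $\ip{\Psi}{\nabla\Psi}=0$. We write $v^\perp=v-\ip{\Psi}{v}\Psi$.

\subsection{The formal solution and the density}
We seek formal series $\sum_{k\ge0}h^k\phi_k$ and $\sum_{k\ge2}h^k\mu_k$ for an eigenfunction and an eigenvalue, with
$\phi_k=\alpha_k\Psi+\phi_k^\perp$. The equation of order $k$ is
\[
 \QQ\phi_k+\LL\phi_{k-1}-\tfrac12\Delta\phi_{k-2}=\sum_{l=2}^k\mu_l\phi_{k-l}.
\]
The choice $\phi_0=\alpha_0\Psi$ satisfies the equation of order zero and the $\Psi$-component of the equation of order one.
For $k\ge1$, the orthogonal component of order $k$ determines $\phi_k^\perp$. The $\Psi$-component of order $k+1$ then
prescribes $\LL\alpha_k-\mu_{k+1}\alpha_0$, which determines $\mu_{k+1}$ and a smooth $\alpha_k\perp\alpha_0$.
The truncations $\phi^{(\nu)}$ and $\mu^{(\nu)}$ at order $\nu$ satisfy
\begin{equation}\label{formal}
 \|(\Ah-\mu^{(\nu)})\phi^{(\nu)}\|=\OO(h^{\nu+1}).
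\end{equation}
The $\mu_k$ are real because $\Ah$ is self-adjoint. Since $\QQ$, $i\LL$ and $\phi_0$ are real, $\phi_1$ is purely imaginary. Therefore
\begin{equation}\label{imag}
 \ip{\phi_0+h\phi_1}{\phi_0+h\phi_1}=\rho_\BO+h^2\ip{\phi_1}{\phi_1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{wkb}(a)]
All the estimates in this proof hold in every $C^r$ norm. The equation $\Ah\phi=(E-E_0)\phi$ gives $\QQ\phi=\OO(h)$, so $\phi^\perp=\OO(h)$.
Its $\Psi$-component then gives $\LL\ip{\Psi}{\phi}=\OO(h)$. Put $c=\iip{\phi_0}{\phi}$ and $w=\phi-c(\phi_0+h\phi_1)$. It follows that $w=\OO(h)$ and
$\ip{\Psi}{w}\perp\alpha_0$. The equations of order at most two show that
\[
 \Ah w=c'\phi_0+ch^2\QQ\phi_2+\OO(h^3),
\]
where $c'=c(E-E_0-h^2\mu_2)=\OO(h^2)$ is a constant. Hence $\QQ w=\OO(h^2)$ and $w^\perp=\OO(h^2)$. The $\Psi$-component now reads
$h\LL\ip{\Psi}{w}=c'\alpha_0+\OO(h^3)$. Projecting onto the orthogonal complement of $\alpha_0$ and inverting $\LL$, we get $w=\OO(h^2)$.
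By \eqref{imag}, $\rho_\Phi=|c|^2\rho_\BO+\OO(h^2)$. Integration over $\T^d$ gives $|c|^2=1+\OO(h^2)$.
\end{proof}

\subsection{Isolation of the eigenvalue}\label{sec:isolation}
Assume now the hypothesis of Theorem~\ref{wkb}(b). Then $\QQ\ge0$, and $\VV(X)-E_0\ge c>0$ on the orthogonal complement of $\Psi(X)$.
Let $\tilde\mu(h)=\mu^{(2d+7)}$, and call $[\tilde\mu-h^{2d+7},\tilde\mu+h^{2d+7}]$ the window.
Here the mass itself serves as the parameter. An eigenvalue whose eigenfunction oscillates moves quickly with $h$, and so it is seldom in the window.

\begin{lemma}\label{isolate}
For all sufficiently large $M$ outside a set of finite measure, the window contains exactly one eigenvalue of $\Ah$.
\end{lemma}

\begin{proof}
By \eqref{formal} it contains at least one. Let $\eta_1(h)\le\eta_2(h)\le\cdots$ be the eigenvalues of $\Ah$, and let $S_j=\eta_1+\cdots+\eta_j$.

{\it Step 1: the eigenvalues in the window are usually slow.} Let $h$ range over a small dyadic interval $[\delta/2,\delta]$. The forms $\Ah+C$ and
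$1+\QQ-\delta^2\Delta$ are comparable, with constants independent of $h$ and $\delta$. Let $\bar n$ be the maximum over the interval of the number of
eigenvalues not exceeding one. By the min-max principle, $\bar n\le C\delta^{-d}$ and $\eta_{\bar n}\le C$ on the whole interval. The first $\bar n$ eigenfunctions therefore
satisfy $\|\nabla v\|\le C/\delta$.

For $j\le\bar n$, the function $S_j$ is the minimum of the quadratic polynomials $h\mapsto\sum_{l\le j}\iip{v_l}{\Ah v_l}$, where $v_1,\ldots,v_j$
are the lowest $j$ eigenfunctions at some point of the interval. These polynomials have first derivatives $\OO(\bar n\delta^{-1})$ and second derivatives
$\OO(\bar n\delta^{-2})$. Thus $S_j-C\bar n\delta^{-2}h^2$ is concave, and $\sup|S_j'|+\Var S_j'\le C\bar n\delta^{-1}$.
Apply \eqref{bv} to $f_j=\eta_j-\tilde\mu$ with $\epsilon=\delta^{2d+7}$. The set of $h$ at which
$|f_j|\le\delta^{2d+7}$ and $|f_j'|>\delta$ for some $j\le\bar n$ has measure at most
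\[
 \bar n\cdot\delta^{-2}\cdot\delta^{2d+7}\cdot C\bar n\delta^{-1}\le C\delta^4 .
\]
The corresponding masses $M=h^{-2}$ form a set of measure at most $C\delta$, which is summable over dyadic $\delta$. We discard these masses,
as well as the countably many at which some $S_j$ is not differentiable.

For a remaining $h$, fix an ordered orthonormal eigenbasis $(v_j)$. The polynomial associated with $v_1,\ldots,v_j$ touches $S_j$ from above at $h$.
Hence $\eta_j'=\iip{v_j}{(\LL-h\Delta)v_j}$. If $\eta_j$ is in the window, then $\eta_j=\OO(h^2)$ and $\eta_j'=\tilde\mu'+\OO(h)=\OO(h)$.

{\it Step 2: slow eigenvalues have slowly varying eigenfunctions.} Let $v=v_j$, with $\eta_j$ in the window. By \eqref{Ah},
\begin{equation}\label{virial}
 \tfrac{h^2}2\|\nabla v\|^2=h\eta_j'-\eta_j+\iip{v}{\QQ v}.
\end{equation}
The projection $v\mapsto v^\perp$ is smooth in $X$ and commutes with $\QQ$. Since $\|h\nabla v\|\le C$, commuting it with $\Ah$ gives $\|(\Ah-\eta_j)v^\perp\|\le Ch$.
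As $\Ah\ge\VV-E_0$, it follows that
\[
 \tfrac c2\|v^\perp\|^2\le\iip{v^\perp}{(\VV-E_0-\eta_j)v^\perp}\le Ch\|v^\perp\| .
\]
Hence $\|v^\perp\|\le Ch$ and $\iip{v}{\QQ v}=\iip{v^\perp}{\QQ v^\perp}\le Ch^2$. Now \eqref{virial} yields $\|\nabla v\|\le C$.

{\it Step 3: there is room for only one such eigenfunction.} By Step 2, $\ip{\Psi}{v}$ is bounded in $H^1(\T^d)$. Every sequence of such
eigenfunctions with $h\to0$ therefore has a subsequence that converges in norm to a function $\alpha\Psi$. For smooth scalar $f$ we have $\QQ(f\Psi)=0$, so testing
the eigenvalue equation with $f\Psi$ gives $\iip{\LL(f\Psi)}{v}=\OO(h)$. In the limit, $\iip{\LL f}{\alpha}=0$. The functions $\LL f$ are all the smooth
functions orthogonal to $\alpha_0$, so $\alpha$ is a multiple of $\alpha_0$. If the window contained two eigenvalues for a sequence of remaining values
$h\to0$, we would obtain two orthogonal unit vectors proportional to $\phi_0$, which is impossible.
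\end{proof}

\begin{proof}[Proof of Theorem~\ref{wkb}(b)]
Let $\phi$ be the eigenfunction given by Lemma~\ref{isolate}. Its eigenvalue is $\OO(h^2)$, so it remains to bound $\phi$ in every Sobolev space $H^r(\T^d;\hh)$.
For $\nu\ge2d+7$ and small $h$, the number $\mu^{(\nu)}=\tilde\mu+\OO(h^{2d+8})$ has distance at least $h^{2d+7}/2$ from the rest of the spectrum. By \eqref{formal}
there are bounded constants $c_h$ such that $w=\phi-c_h\phi^{(\nu)}$ satisfies $\|w\|\le Ch^{\nu-2d-6}$.

The eigenvalue equation expresses $(\VV_e+C-\frac{h^2}2\Delta)\phi$ through $\phi$ and $h\nabla\phi$, with smooth bounded coefficients.
By induction, $\|\phi\|_{H^{2r}}\le C_rh^{-2r}$, and the same bound holds for $w$. Interpolation gives
$\|w\|_{H^r}\le Ch^{(\nu-2d-6)/2-r}$, which is bounded when $\nu$ is large. Since $\phi^{(\nu)}$ is bounded in $H^r$, so is $\phi$.
\end{proof}

\section{Examples}\label{sec:examples}

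The limits of Theorem~\ref{main} are already visible for $\HH=-\frac1{2M}\partial_X^2+V$ on the circle, with $V$ smooth and no electrons.
We consider eigenfunctions with bounded eigenvalues and write $[g]_\Phi=\int g\rho_\Phi\,dX$.
The density satisfies $\frac1{4M}\rho_\Phi'''+2(E-V)\rho_\Phi'-V'\rho_\Phi=0$. Hence, for every smooth periodic $f$,
\begin{equation}\label{hyper}
 \big[2(E-V)f'-V'f\big]_\Phi=-\frac1{4M}[f''']_\Phi .
\end{equation}

\subsection{Example 1: the rate $M^{-1}$ is optimal}
Let $V$ be arbitrary and let $\Lambda$ be a nonconstant periodic orbit with turning points. Its position density is unbounded, so it has nonzero Fourier
coefficients at two different positive integers $j_1,j_2$. Take as observables the real and imaginary parts of $f'$ and $2Vf'+V'f$, for
$f=e^{ijX}$ and $j=j_1,j_2$.

Suppose that \eqref{error} is $o(M^{-1})$ for all these observables, along some sequence of eigenfunctions with $M\to\infty$ and some sequence of paths approaching $\Lambda$.
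Let $E'$ be the energy of the path and let $[\,\cdot\,]_{\rm cl}$ denote its time average. The function $2(E'-V)f'-V'f$ is the time derivative of $f(X_t)P_t$, so its
time average vanishes. Subtracting this identity from \eqref{hyper} and using $f'''=-j^2f'$, we get
\[
 \Big(2E-2E'-\frac{j^2}{4M}\Big)[f']_{\rm cl}=o(M^{-1}).
\]
The factor $[f']_{\rm cl}$ has a nonzero limit. Thus $8M(E-E')$ tends both to $j_1^2$ and to $j_2^2$, a contradiction.
So no choice of eigenfunctions and nearby paths gives the error $o(M^{-1})$. The argument is unaffected by a term $M^{-m}W_s$ with $m\ge2$,
and the observables are trigonometric polynomials if $V$ is one.

\subsection{Example 2: an exceptional potential}
This is the familiar symmetric double well. Let $V=\cos2X$. Each eigenspace is invariant under translation by $\pi$.
It cannot contain both a $\pi$-periodic and a $\pi$-antiperiodic eigenfunction, since their Wronskian would be a nonzero constant that changes sign under this
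translation. Every density $\rho_\Phi$ is therefore $\pi$-periodic, and $[\sin X]_\Phi=0$.
An orbit of energy $E'\in(-1,1)$ is a Diophantine torus and stays in one well, where $\sin X$ has a fixed sign and $|\sin X|\ge((1-E')/2)^{1/2}$.
For $g=\sin X$, the error \eqref{error} is thus bounded away from zero for all masses and all eigenfunctions.
Hence Theorem~\ref{main} does not hold for every $s$.

\subsection{Example 3: an ergodic path that is not Lagrangian}
Let $V$ have a nondegenerate minimum at $0$, and let $g=1-\cos X$. Paths that start within $\OO(M^{-1/2})$ of the equilibrium have
$[g]_{\rm cl}=\OO(M^{-1})$. For an eigenfunction, put $q=[g]_\Phi$. Since $|V'\sin X|\le Cg$, identity \eqref{hyper} with $f=\sin X$ gives
$h^2\|\Phi'\|^2=[2(E-V)]_\Phi\le C(q+h^2)$. Integration by parts gives
\[
 1-q=[\cos X]_\Phi\le2\|\Phi'\|\,\|\Phi\sin X\|\le2\|\Phi'\|(2q)^{1/2}.
\]
Together these inequalities imply $q\ge cM^{-1/2}$. Near this invariant torus of dimension zero, the error is therefore at least of order $M^{-1/2}$.
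Hence Theorem~\ref{main} does not extend to invariant tori of arbitrary dimension.

\end{document}
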